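# The Thomas–Fermi–von Weizsäcker equations for arbitrary nuclei: a Wiener criterion for uniqueness and for the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catto, Le Bris and Lions proved that an infinite distribution of nuclei has a unique Thomas–Fermi–von Weizsäcker ground state if it has neither large clusters nor large voids. We remove both hypotheses. For an arbitrary nonzero Radon measure of nuclear charge, uniqueness holds if and only if an integral of Wiener type diverges. The same condition is necessary and sufficient for the density to have a thermodynamic limit along every neutral approximating sequence. When the integral converges, we classify the solutions by their chemical potential.

## 1. Introduction

Let $m\ge 0$ be a Radon measure on $\mathbb R^3$, the nuclear charge. After scaling out the physical constants, the Thomas–Fermi–von Weizsäcker (TFW) equations for the electron density $\rho=u^2$ and the potential $\phi$ are
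$$-\Delta u+u^{7/3}=\phi u,\qquad -\Delta\phi=m-u^2,\qquad u\ge0. \tag{1}$$
Put $G(x)=1/(4\pi|x|)$. If $m\neq0$ has compact support, its *neutral ground state* is the unique nonnegative minimizer in $H^1$ of
$$J_m(u)=\int |\nabla u|^2+\tfrac35|u|^{10/3}-(G*m)u^2+\tfrac12(G*u^2)u^2$$
subject to $\int u^2=m(\mathbb R^3)$ (see [BBL, L] and §6). It solves (1) with $\phi=G*(m-u^2)-\mu$, where $\mu$ is a Lagrange multiplier.

For infinite systems there are two basic questions. Do the nuclei determine the electrons? Do the ground states of finite pieces converge?

### Known results

The best general result is due to Catto, Le Bris and Lions [CLL, Theorem 6.10]; see also [NO, §2]. It states that (1) has a unique solution in $L^\infty\times L^1_{\rm unif}$ if
$$\text{(H1)}\ \ \sup_x m(B_1(x))<\infty,\qquad \text{(H2)}\ \ \lim_{R\to\infty}\inf_x \frac{m(B_R(x))}{R}=\infty .$$
These hypotheses give $\inf u>0$, on which the uniqueness proof rests. They also underlie the locality theory of Nazar and Ortner [NO] and the work of Fischer and Kniely on random lattices [FK].

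Some special geometries violating (H2) have been studied separately: periodic polymers and thin films by Blanc and Le Bris [BlL], and crystal surfaces by Blanc [Bl]. For $m\in L^2_{\rm unif}$ a solution exists without (H2), but its uniqueness is left open in [NO, §3.2]. Poisson distributed nuclei violate both hypotheses.

### New results

Write $B_R=B_R(0)$, and let $\langle f\rangle_R$ be the mean of $f$ over $B_R$. A *solution* is a distributional solution of (1), with $u\in L^{7/3}_{\rm loc}$ and $\phi,\phi u\in L^1_{\rm loc}$, such that
$$\liminf_{R\to\infty}\langle\phi_-\rangle_R<\infty. \tag{2}$$
This class contains that of [CLL]. A solution is *positive* if $u\not\equiv0$, in which case $u>0$ everywhere.

A *weight* is a bounded measurable function $V\ge0$. Set
$$\operatorname{cap}_R(V)=\inf_{f\in C_c^\infty(\mathbb R^3)}\Big\{\int|\nabla f|^2+\int_{B_R}V(1-f)^2\Big\}.$$
We call $V$ *thin* if
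$$\int_1^\infty \frac{\operatorname{cap}_R(V)}{R^2}\,dR<\infty .$$
We call $m$ thin if the weight $V_m(x)=\min\{1,m(B_1(x))\}$ is thin.

**Theorem 1.** *For any nonzero Radon measure $m\ge0$, the following are equivalent.*

1. *$m$ is not thin.*
2. *System (1) has exactly one positive solution.*
3. *For every sequence of nonzero compactly supported measures $m_n\geq 0$ converging vaguely to $m$, the neutral ground states $u_n$ converge locally uniformly.*

*In this case there is no solution with $u\equiv0$. The unique solution satisfies $\phi\ge\frac12u^{4/3}-\frac32$. Moreover $u_n\to u$ locally uniformly, and $\phi_n\to\phi$ in $L^q_{\rm loc}$ for $q<3$.*

We say that a solution has *chemical potential* $\mu$ if $\langle\min\{1,|\phi+\mu|+u\}\rangle_R\to0$ as $R\to\infty$. Put
$$\mu_*=\sup\Big\{\int (G*m)f^2-|\nabla f|^2:\ f\in C_c^\infty,\ \|f\|_2=1\Big\}.$$
If $m\ne0$, then $G*m\ge c/(1+|x|)$, so $\mu_*\in(0,\infty]$.

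**Theorem 2.** *Let $m\ne0$ be thin. Every positive solution has a chemical potential, and this defines a bijection from the positive solutions onto $[0,\mu_*)$.*

**Corollary 3.** *Suppose there are $L,\delta>0$ and a set $S\subset\mathbb N$ of positive lower density with the following property: for each $j\in S$, some $x_j$ with $|x_j|=j$ has $m(B_L(x_j))\ge\delta$. Then $m$ is not thin, so all the conclusions of Theorem 1 hold.*

The corollary applies under (H2) alone. It covers half-crystals, films, wires and cracked crystals, without any periodicity. It covers every configuration containing an infinite chain of nuclei of charge at least $\delta$ with bounded bond lengths.

It also applies almost surely to any stationary, almost surely nonzero random measure, such as a Poisson process. Indeed, by Birkhoff's theorem the set $\{j:m(B_L(je_1))\ge1/L\}$ has density $\mathbb P(m(B_L)\ge 1/L\mid\mathcal I)$, where $\mathcal I$ is the invariant $\sigma$-field of the shift by $e_1$. This density increases to $1$ as $L\to\infty$.

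Our results concern the density and the potential. We do not study the energy per unit volume or rates of convergence.

### Method

The key idea comes from the work of Pigola, Rigoli and Setti [PRS] on the logistic equation $\Delta u+au-bu^\sigma=0$. They eliminate the uncontrolled coefficient $a$ by dividing by a positive solution, and they let the superlinear term absorb the cutoff error. This gives Liouville and uniqueness theorems up to volume growth $R^{2+4/(\sigma-1)}$, with no lower bound on the solutions. The same exponent is the sharp dimension for scalar KPP equations [RT].

The first equation in (1) is logistic with $\sigma=7/3$, so the threshold is $5$, and in $\mathbb R^3$ the cutoff error is $O(R^{-2})$. We couple the vector field $(u_1^2-u_2^2)\nabla\log(u_1/u_2)$ of [PRS, §2] to the Poisson equation. This gives a monotonicity formula, which shows that a solution is determined by one number at infinity (§4). The Wiener integral decides whether that number is free (§§5–6).

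We repeatedly use Kato's inequality [Br]: if $f,k\in L^1_{\rm loc}$ and $\Delta f\ge k$, then $\Delta f_+\ge k1_{\{f>0\}}$. Cutoff functions are smooth, nonnegative and compactly supported.

## 2. Thin weights

Criteria of the following kind are known [Ba, GH]. We prove the form we need. Note that for $0\le F\in L^1_{\rm loc}$, the conditions $\int F/(1+|x|)<\infty$ and $\int_1^\infty R^{-2}\int_{B_R}F\,dR<\infty$ are equivalent.

**Lemma 4.** *For a weight $V$, the following are equivalent.*

- (a) *$V$ is thin.*
- (b) *There is a bounded $h\ge0$, $h\not\equiv0$, with $\Delta h\ge Vh$.*
- (c) *There is $f\in H^1_{\rm loc}$ with $\langle f\rangle_R\to1$ and $\int(|\nabla f|^2+Vf^2)/(1+|x|)<\infty$.*

*In (b) we always normalize $\sup h=1$. Then $f=h$ satisfies (c).*

*Proof.* (a)⇒(b). Let $V_0=V1_{B_1}$ and $V_k=V1_{B_{2^k}\setminus B_{2^{k-1}}}$ for $k\geq1$. Let $p_k\in\dot H^1$ minimize $\int|\nabla p|^2+V_k(1-p)^2$. Then $0\le p_k\le1$ and $p_k=G*\nu_k$, where $\nu_k=V_k(1-p_k)$. The minimum equals $\int\nu_k$ and is at most $\operatorname{cap}_{2^k}(V)$.

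Hence $\sum2^{-k}\int\nu_k<\infty$. So $p=\sum p_k$ is locally integrable, and $\langle p\rangle_R\to0$ by dominated convergence. Since $-\Delta p\ge V(1-p)$, we can take $h=(1-p)_+$.

(b)⇒(c). The function $h$ is bounded and subharmonic, so $\langle h\rangle_R\to\sup h=1$. Mollification shows that $h\in H^1_{\rm loc}$ and $\Delta h^2\ge2|\nabla h|^2+2Vh^2$. The Riesz measure of the bounded subharmonic function $h^2$ integrates $1/(1+|x|)$.

(c)⇒(a). Use the test function $\eta(1-f/\langle f\rangle_{2R})$, where $\eta$ is a standard cutoff between $B_R$ and $B_{2R}$. For large $R$, Poincaré's inequality gives $\operatorname{cap}_R(V)\le C\int_{B_{2R}}(|\nabla f|^2+Vf^2)$. ∎

**Lemma 5.**

- (i) *Thinness is preserved by passing to smaller weights, by positive multiples, by finite sums, and by $V\mapsto V*1_{B_L}$. A thin weight satisfies $\langle V\rangle_R\to0$.*
- (ii) *Let $U,V$ be weights, with $U$ thin. If a bounded smooth $s$ satisfies $-\Delta s\ge V-U$, then $V$ is thin.*

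*Proof.* (i) For smaller weights and multiples use (c). For sums use (b) with $h=(h_1+h_2-1)_+$. For convolutions use (c) and
$$\int_{B_R}(V*1_{B_L})f^2\le C\int_{B_{R+L}}(Vf^2+|\nabla f|^2).$$
The last assertion follows from $V\le2Vh^2+2\|V\|_\infty(1-h)$.

(ii) Add a constant so that $1\le s\le A$. Take $h$ as in (b) for $U$, and put $F=h^2/s$. Then
$$\Delta F\ge\frac2s\Big|\nabla h-\frac hs\nabla s\Big|^2+2UF+\frac{V-U}{s}F\ge \frac VA F .$$
So $V/A$ is thin. ∎

*Proof of Corollary 3.* Covering $B_L(x_j)$ by balls of radius $1/2$ gives $\int_{B_{L+1}(x_j)}V_m\ge c>0$. For large $R$ put
$$\nu=V_m\sum_{j\in S,\ j\le R-L-1}1_{B_{L+1}(x_j)}.$$
Since $|x_i-x_j|\ge|i-j|$, we have
$$\nu\le CV_m1_{B_R},\qquad cR\le\int\nu\le CR,\qquad \int\nu\,(G*\nu)\le CR\log R.$$
For $f\in C_c^\infty$, Cauchy–Schwarz therefore gives
$$cR\le\int\nu f+\int\nu(1-f)\le C(R\log R)^{1/2}\Big(\int|\nabla f|^2+\int_{B_R}V_m(1-f)^2\Big)^{1/2}.$$
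Thus $\operatorname{cap}_R(V_m)\ge cR/\log R$, and the Wiener integral diverges. ∎

## 3. Estimates for one solution

Locally, $\phi$ is the Newtonian potential of a finite signed measure plus a harmonic function. Hence $\phi\in L^q_{\rm loc}$ for all $q<3$.

In any ball $B$, the function $u-G*(|\phi|u1_B)$ is subharmonic. Two applications of this fact, with the Hölder and Hardy–Littlewood–Sobolev inequalities, bound $\sup_{B_1(x)}u$ in terms of $\|u\|_{L^{7/3}(B_2(x))}$ and $\|\phi\|_{L^{5/2}(B_2(x))}$. Thus $u\in W^{2,q}_{\rm loc}$ for $q<3$. By Harnack's inequality, either $u>0$ or $u\equiv0$.

Call a solution *stable* if
$$\int\phi f^2\le\int|\nabla f|^2+u^{4/3}f^2\qquad\text{for all }f\in C_c^\infty. \tag{3}$$
The Allegretto–Piepenbrink theorem, valid for potentials in $L^q_{\rm loc}$ with $q>3/2$ [A], says that (3) holds if and only if $-\Delta v+u^{4/3}v=\phi v$ has a positive continuous weak solution $v$. In particular, positive solutions are stable, and for them we take $v=u$.

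For a stable solution put $X=\nabla\log v$, which lies in $W^{1,q}_{\rm loc}$ for $q<3$. Whether $u>0$ or $u\equiv0$, we have
$$\operatorname{div}X+|X|^2=\rho^{2/3}-\phi,\qquad\nabla\rho=2\rho X. \tag{4}$$

The next two lemmas adapt arguments of Solovej [S] and of [CLL]. A *finite state* is a solution for which $m$ has compact support, $u\in H^1$, and $\phi=G*(m-u^2)-\mu$.

**Lemma 6.** *For every solution there is $K\ge3/2$ such that*
$$\Phi:=\phi+K\ge\tfrac12\rho^{2/3}. \tag{5}$$
*For a finite state one can take $K=\max\{3/2,\mu\}$. For a neutral ground state one can take $K=3/2$.*

*Proof.* Let $f=\frac12u^{4/3}-\phi-\frac32$. Then
$$\Delta f\ge\tfrac23u^{4/3}(u^{4/3}-\phi)-u^2.$$
Where $f>0$, the right side is at least $t^2(t^2/3-t+1)\ge t^4/12$, with $t=u^{2/3}$. Putting $a=u^{4/3}1_{\{f>0\}}$, we get
$$\Delta f_+\ge a^2/12,\qquad f_+\le a+\phi_-.$$
Testing with the fourth power of a standard cutoff gives $\langle a^2\rangle_R\le CR^{-4}+CR^{-2}\langle\phi_-\rangle_{2R}$. By (2), $\liminf\langle f_+\rangle_R<\infty$. Since $f_+$ is subharmonic, it is bounded. This proves (5).

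For a finite state, $u\in H^2$ by the equation and Hardy's inequality, so $u\to0$ at infinity. Also $\phi\to-\mu$. The maximum principle gives $f_+\le(\mu-3/2)_+$.

Suppose the state is neutral and $\mu>3/2$. Then $k=\mu-3/2-f_+$ is nonnegative and superharmonic. It is not identically zero, since otherwise $u^{4/3}=a=0$. Hence $k\ge c/|x|$ for large $|x|$. But $k\le\phi+\mu$, whose mean on a large sphere of radius $R$ is at most
$$\frac{m(\mathbb R^3)-\int_{B_R}u^2}{4\pi R}=o(1/R).$$
This is a contradiction. ∎

From now on, constants may depend on $K$. Fix a radial cutoff $\chi\in C_c^\infty(B_1)$, positive on $\overline B_{1/2}$, with $\int\chi^2=1$. Write $\tilde F=F*\chi^2$.

**Lemma 7.** *If a stable solution satisfies (5) and $m(B_4(x))\le M$, then*
$$\|\phi\|_{L^q(B_2(x))}+\sup_{B_1(x)}u\le C(M,K,q)\qquad(q<3).$$
*Consequently, if $m_n\to m$ vaguely, any sequence of stable solutions for $m_n$ with a common $K$ has a subsequence converging to a stable solution for $m$ with the same $K$. The convergence is locally uniform for $u_n$, and in $L^q_{\rm loc}$, $q<3$, for $\phi_n$.*

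*Proof.* Take $x=0$. By (3) and Jensen's inequality, $\tilde\phi\le C_0+\tilde\rho^{2/3}$. So $s=\tilde\phi-C_0$ satisfies
$$-\Delta s+s_+^{3/2}\le\tilde m\le CM\quad\text{in }B_3.$$
For large $A=A(M)$, the function $A(9-|y|^2)^{-4}$ is a supersolution. Hence $\tilde\phi\le C$ on $B_2$.

By Newton's theorem, $0\le G-\tilde G\le G1_{B_1}$. Therefore
$$\phi-\tilde\phi=(G-\tilde G)*(m-\rho)\le(G1_{B_1})*m.$$
Together with (5), this bounds $\phi$ in $L^q(B_2)$ and $u$ in $L^{10/3}(B_2)$. Hence it bounds $u$ on $B_1$.

For the last assertion, $u_n$ is bounded in $W^{2,2}_{\rm loc}$, and $\phi_n$ is bounded in $W^{1,1}_{\rm loc}\cap L^q_{\rm loc}$ for all $q<3$. This gives compactness, and (1), (3) and (5) pass to the limit. ∎

We also need a logarithmic estimate for stable solutions. For $T>0$ put $g=T^2/(T^2+\rho)$, so that $\nabla g=-2g(1-g)X$. Test (4) with $\eta^2g$, where $\eta$ is a cutoff. Using $\nabla g\cdot X\le0$ and Young's inequality, we obtain
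$$\int\eta^2g\,\big(\phi-\rho^{2/3}+\tfrac12|X|^2\big)\le2\int|\nabla\eta|^2. \tag{6}$$
Since $g\rho^{2/3}\le T^{4/3}$, it follows that
$$\int\eta^2g\,\big(\Phi+\tfrac12|X|^2\big)\le(T^{4/3}+K)\int\eta^2+2\int|\nabla\eta|^2. \tag{7}$$

The next lemma says that a large local charge always binds electrons.

**Lemma 8.** *There are $M_0\ge1$ and $\beta>0$, depending only on $K$, such that every stable solution satisfies*
$$m(B_6(x))>M_0\ \Longrightarrow\ \int_{B_7(x)}\frac{\rho}{1+\rho}\ge\beta .$$

*Proof.* Let $r\in(0,1)$ be small, and let $M_0=Cr^{-5}$ with $C$ large. By covering, there are $y\in B_6(x)$ and a measure $0\le\nu\le m$ carried by $B_r(y)$ with total mass $4\pi r^{-2}$. Its potential $N=G*\nu$ satisfies $N\ge r^{-3}/2$ on $B_r(y)$ and $N\le r^{-3}/3$ outside $B_{4r}(y)$.

Let $N_1=G*(3N^{3/2}1_{B_{4r}(y)})$. Jensen's inequality and the bound
$$\sup_{z,z'}\int_{B_{4r}(y)}|w-z|^{-1}|w-z'|^{-3/2}\,dw\le Cr^{1/2}$$
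give $0\le N_1\le Cr^{-5/2}$.

The function $\Psi=N-N_1-r^{-3}/3$ satisfies $\Psi_+\le N1_{B_{4r}(y)}$, so $\Delta\Psi\ge3\Psi_+^{3/2}-m$. By (5), $\Delta\Phi\le3\Phi^{3/2}-m$. Kato's inequality shows that $(\Psi-\Phi)_+$ is subharmonic. It has compact support, so it vanishes. Thus $\Phi\ge r^{-3}/7$ on $B_r(y)$ if $r$ is small.

Apply (7) with $T=1$ and a cutoff between $B_{r/2}(y)$ and $B_r(y)$. This gives $\int_{B_{r/2}(y)}g\le Cr^4$. Fix $r=r(K)$ so small that the right side is at most $\beta:=\frac12|B_{r/2}|$. Since $1-g=\rho/(1+\rho)$, the lemma follows. ∎

## 4. A solution is determined by one number

Let $(u_1,\phi_1)$ and $(u_2,\phi_2)$ be stable solutions for the same $m$, and choose a common $K$. Put
$$\psi=\phi_1-\phi_2,\qquad Y=X_1-X_2,\qquad \tau=\rho_1^{2/3}-\rho_2^{2/3},$$
$$E=(\rho_1+\rho_2)|Y|^2+(\rho_1-\rho_2)\tau+|\nabla\psi|^2,\qquad I(R)=\int_{B_R}E .$$
Since $\Delta\psi=\rho_1-\rho_2$, we have $\psi\in W^{2,p}_{\rm loc}$ for all finite $p$, and $E\in L^1_{\rm loc}$. The inequality $|a^p-b^p|\ge|a-b|^p$, for $a,b\ge0$ and $p\ge1$, gives
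$$|\tau|\le E^{2/5},\qquad|u_1-u_2|\le E^{3/10}.$$

**Proposition 9.** *We have $\int E/(1+|x|)<\infty$. There is $\ell\in\mathbb R$ such that*
$$\big\langle|\psi-\ell|^2+|u_1-u_2|^{10/3}\big\rangle_R\to0.$$
*If $\ell=0$, the two solutions coincide.*

*Proof.* **Step 1: absorption.** From (4),
$$\operatorname{div}Y+Y\cdot(X_1+X_2)=\tau-\psi, \tag{8}$$
and hence
$$\operatorname{div}(\rho_1Y)=\rho_1(\tau-\psi+|Y|^2),\qquad \operatorname{div}(\rho_2Y)=\rho_2(\tau-\psi-|Y|^2). \tag{9}$$
Set $Z=(\rho_1-\rho_2)Y$. Since $\frac12\Delta\psi^2=|\nabla\psi|^2+(\rho_1-\rho_2)\psi$, we obtain
$$\operatorname{div}Z+\tfrac12\Delta\psi^2=E .$$
Moreover $|Z|\le|u_1-u_2|\sqrt{2E}\le\sqrt2\,E^{4/5}$. For a cutoff $\eta$, Young's inequality gives $|Z\cdot\nabla\eta^5|\le\frac12\eta^5E+C|\nabla\eta|^5$. Therefore
$$\int\eta^5E\le\int\psi^2\Delta(\eta^5)+C\int|\nabla\eta|^5. \tag{10}$$

**Step 2: $E$ controls local averages of $\psi$.** Let $\int\eta^2=1$, and put
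$$e=\int\eta^2E,\qquad \Lambda=T^{4/3}+K+2\int|\nabla\eta|^2,\qquad g=\frac{T^2}{T^2+\rho_1},\qquad W=1-g.$$
Test (8) with $\eta^2W$. Since $\nabla W=2gWX_1$ and $X_1+X_2=2X_1-Y$, we get
$$\int\eta^2W\psi=\int\eta^2W\big(\tau+|Y|^2-2WX_1\cdot Y\big)+2\int\eta W\,\nabla\eta\cdot Y .$$
We have $W^2|Y|^2\le W|Y|^2\le gE/T^2$. By (7), $\int\eta^2g|X_1|^2\le2\Lambda$. Hölder's inequality now gives
$$\Big|\int\eta^2W\psi\Big|\le e^{2/5}+\frac e{T^2}+C\,\frac{(e\Lambda)^{1/2}}T. \tag{11}$$
Also $\psi=\Phi_1-\Phi_2\le\Phi_1$, so (7) gives $\int\eta^2g\psi\le\Lambda$.

Take $\eta=r^{-3/2}\chi((\cdot-x)/r)$ with $0<r\le1$, and $T=(1+e)^{3/10}$. Adding the last two bounds, and then exchanging the two solutions, we find
$$\Big|\int\eta^2\psi\Big|\le C\big(r^{-2}+e^{2/5}\big).$$
As a function of $x$, the average $\int\eta^2\psi$ differs from $\psi$ in $L^2(B_t)$ by at most $r\|\nabla\psi\|_{L^2(B_{t+r})}$. Hence
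$$\int_{B_t}\psi^2\le C\Big(r^{-4}t^3+t^{3/5}I(t+r)^{4/5}+r^2I(t+r)\Big). \tag{12}$$

**Step 3: $\psi$ is bounded in mean square.** Let $1\le R\le t<t+2s\le2R$. Using (10) with a cutoff between $B_t$ and $B_{t+s}$ gives
$$I(t)\le Cs^{-2}\int_{B_{t+s}}\psi^2+CR^3s^{-5}.$$
Insert (12) with $r=\varepsilon s/R$. For a small fixed $\varepsilon$, Young's inequality yields
$$I(t)\le2^{-11}I(t+2s)+CR\,(R/s)^{10}.$$
Iterate along $t_k=(2-2^{-k})R$. Since $I(2R)<\infty$, we get $I(R)\le CR$. Then (12) with $r=1$ gives $\sup_{R\ge1}\langle\psi^2\rangle_R<\infty$.

**Step 4: monotonicity.** Fix a radial nonincreasing cutoff $\eta$ between $B_1$ and $B_2$. Define $\kappa\in C_c^\infty(B_2)$, $\kappa\ge0$, by $\nabla(\eta^5)=-x\kappa$. Set
$$H(R)=R^{-3}\int\psi(x)^2\kappa(x/R)\,dx.$$
Since $\Delta(\eta^5)=-3\kappa-x\cdot\nabla\kappa$, inequality (10) for $\eta(\cdot/R)$ reads
$$R^2H'(R)\ge I(R)-CR^{-2}. \tag{13}$$
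By Step 3, $H$ is bounded on $[1,\infty)$. So (13) shows that $H$ has a limit and that $\int_1^\infty I(R)R^{-2}dR<\infty$. This proves the first assertion. It also gives $I(R)=o(R)$, and hence $\langle|u_1-u_2|^{10/3}\rangle_R\to0$.

By Poincaré's inequality, $\langle|\psi-\langle\psi\rangle_R|^2\rangle_R\le CI(R)/R\to0$. Therefore
$$H(R)=\langle\psi\rangle_{2R}^2\int\kappa+o(1).$$
So $|\langle\psi\rangle_R|$ converges. By continuity in $R$, the mean $\langle\psi\rangle_R$ converges to some $\ell$. This proves the second assertion.

Suppose $\ell=0$, so that $H(R)\to0$. If $E\not\equiv0$, then (13) makes $H$ strictly increasing for large $R$. This is impossible because $H\ge0$. Hence $E\equiv0$, which gives $u_1=u_2$ and $\psi\equiv\ell=0$. ∎

## 5. Non-uniqueness forces thinness

Since we do not assume (H1), we need to cut out the heavy clusters. Given $M\ge1$, set
$$D=\{x:m(B_6(x))>M\},\qquad\theta=1-1_D*\chi^2,\qquad b=1_D*1_{B_1}.$$
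Then $0\le\theta\le1$ and $(1-\theta)+|\nabla\theta|+|\Delta\theta|\le Cb$. For $x\in\operatorname{supp}\theta$ we have $m(B_4(x))\le M$, so Lemma 7 applies at $x$. If $\|F\|_{L^1(B_1(x))}\le A$ for all such $x$, the product rule gives
$$|\theta\tilde F|\le CA,\qquad|\Delta(\theta\tilde F)-\theta\Delta\tilde F|\le CA\,b. \tag{14}$$

**Proposition 10.** *If $m$ has two distinct stable solutions, then $m$ is thin.*

*Proof.* By Proposition 9, after exchanging the solutions if necessary, $\ell>0$. Constants may now depend on $\ell$. Take $M=M_0$ from Lemma 8. For a small $\varepsilon\in(0,1)$, put
$$\mathcal E=E*1_{B_8},\qquad \Omega=\{\tilde\psi>\ell/2\}\cap\{\mathcal E<\varepsilon\}.$$
We claim that
$$\Omega\cap D=\emptyset,\qquad\tilde\rho_1\le C\mathcal E\ \text{ on }\Omega. \tag{15}$$

Let $x\in\Omega$. Poincaré's inequality gives $\int_{B_8(x)}|\psi-\tilde\psi(x)|^2\le C\mathcal E(x)$. Fix an $L^2$-normalized cutoff in $B_8$ that is positive on $\overline B_7$, and let $\eta$ be its translate to $x$. By (11) with $T=1$,
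$$\frac\ell2\int\eta^2\frac{\rho_1}{1+\rho_1}\le\Big|\int\eta^2W\psi\Big|+C\mathcal E(x)^{1/2}\le C\varepsilon^{2/5}.$$
If $\varepsilon$ is small enough, Lemma 8 gives $x\notin D$.

Lemma 7 now gives $\rho_1\le C$ on $B_1(x)$. Test the first identity in (9) with $\chi_x^2$, where $\chi_x=\chi(\cdot-x)$:
$$\tilde\psi(x)\tilde\rho_1(x)=\int\chi_x^2\rho_1\big(\tau+\tilde\psi(x)-\psi+|Y|^2\big)+2\int\chi_x\rho_1\nabla\chi_x\cdot Y .$$
Young's inequality gives
$$|\tau|+|\psi-\tilde\psi(x)|\le\frac\ell8+CE+C|\psi-\tilde\psi(x)|^2,\qquad 2\chi_x\rho_1|\nabla\chi_x||Y|\le\frac\ell8\chi_x^2\rho_1+CE.$$
Hence $\frac\ell2\tilde\rho_1(x)\le\frac\ell4\tilde\rho_1(x)+C\mathcal E(x)$. This proves (15).

Next, the weight
$$U=\min\{1,\mathcal E\}+1_{\{\tilde\psi\le\ell/2\}}$$
is thin. Indeed, $f=\min\{1,(2\tilde\psi/\ell-1)_+\}$ satisfies $|\nabla f|^2+Uf^2\le C\mathcal E$ and $|f-1|\le\frac2\ell|\tilde\psi-\ell|$. By Proposition 9, it satisfies Lemma 4(c).

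Outside $\Omega$ we have $U\ge\varepsilon$. So (15) gives $1_D\le U/\varepsilon$, and $b$ is thin by Lemma 5(i). Since $\theta\tilde\rho_1$ is bounded, (15) also gives $\theta\tilde\rho_1\le CU$ everywhere. By (14), the function $\theta\tilde\phi_1$ is bounded and
$$-\Delta(\theta\tilde\phi_1)\ge\theta\tilde m-C(U+b).$$
Lemma 5(ii) shows that the weight $\theta\tilde m$ is thin. Hence $\min\{1,\tilde m\}\le\theta\tilde m+Cb$ is thin. Finally, covering a unit ball by balls of radius $1/4$ gives $V_m\le C\min\{1,\tilde m\}*1_{B_2}$. So $m$ is thin. ∎

## 6. Construction of solutions and proof of Theorem 2

### Finite systems

We recall the standard variational facts, following [BBL, L]. Let $m$ have compact support. Then $(G-\tilde G)*m\in L^{5/2}$, and $\tilde m$ has finite Coulomb energy. Splitting $G*m$ accordingly gives $J_m(u)\ge\|\nabla u\|_2^2-C$. The attraction term is weakly continuous on $H^1$, and the other terms are weakly lower semicontinuous. For $u\ge0$, $J_m$ is strictly convex in $u^2$.

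Consequently, for $\mu>0$, the problem
$$\mathcal F_\mu(m)=\min_{u\in H^1}\Big\{J_m(u)+\mu\int u^2\Big\}$$
has a unique nonnegative minimizer, and nonnegative minimizing sequences converge to it in $H^1$. We call it the *$\mu$-state* of $m$. It is a finite state. It is also stable: if $u\equiv0$, then (3) is the nonnegativity of the second variation.

In the same way, $J_m$ has a unique nonnegative minimizer subject to $\int u^2\le m(\mathbb R^3)$. If the constraint were inactive, this would be a stable finite state with $\mu=0$. The means of $\phi$ over large spheres would then be at least $c/R$, which contradicts (3) for radial test functions on large annuli. So the minimizer is the neutral ground state.

For a $\mu$-state we use the function $P=\sqrt{(\phi+\mu)^2+u^2}$ of Benguria and Lieb [BeL]. The vector $w=(\phi+\mu,u)$ satisfies $\Delta w=k-(m,0)$, where $k=(u^2,u^{7/3}-\phi u)$. Moreover $w\cdot k=\mu u^2+u^{10/3}\ge0$. Apply the convexity inequality
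$$\Delta\sqrt{\varepsilon^2+|w|^2}\ge \frac{w\cdot\Delta w}{\sqrt{\varepsilon^2+|w|^2}}$$
to mollifications of $w$, remove the mollification, and let $\varepsilon\to0$. Since also $u\to0$ and $\phi\to-\mu$ at infinity, we have
$$-\Delta P\le m,\qquad P(x)\to0\ \text{ as }|x|\to\infty. \tag{16}$$

### Thin systems

**Proposition 11.** *Let $m$ be thin and $\mu\ge0$. There is exactly one stable solution $(u_\mu,\phi_\mu)$ with chemical potential $\mu$. If $0<\mu_n\to\mu$, it is the limit of the $\mu_n$-states of $m1_{B_n}$.*

*Proof.* Uniqueness follows from Proposition 9. By Lemmas 6 and 7 the $\mu_n$-states are relatively compact. It suffices to show that each limit point has chemical potential $\mu$.

Use the cutoff of §5 with $M=1$. We have $\theta\tilde m\le CV_m$, and a covering gives $1_D\le CV_m*1_{B_7}$. Hence $U=V_m+b$ is thin. Choose $h$ for $U$ as in Lemma 4.

Let $P_n$ be the function $P$ of the $n$-th state, and put $s_n=\theta\tilde P_n$. Lemma 7, (14) and (16) give $0\le s_n\le C$ and $-\Delta s_n\le CU$, uniformly in $n$. Thus
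$$-\Delta s_n+Us_n\le C_1U .$$
The function $z=s_n-C_1(1-h)$ satisfies $\Delta z\ge Uz$, so $z_+$ is subharmonic. Also $z_+\le s_n\to0$ at infinity. Hence $z\le0$.

Any limit point therefore satisfies $\theta\tilde P\le C_1(1-h)$. By Jensen's inequality,
$$\min\{1,P\}*\chi^2\le\min\{1,\tilde P\}\le\theta\tilde P+1-\theta\le C(1-h+b).$$
The means of the right side tend to zero by Lemmas 4 and 5. ∎

*Proof of Theorem 2.* Let $(u,\phi)$ be any stable solution. Comparing it with $(u_0,\phi_0)$ by Proposition 9 shows that it has a chemical potential $\mu\in\mathbb R$.

Apply (6) with $T=1$ and $\eta=R^{-3/2}\chi(\cdot/R)$. The function $g(\phi-\rho^{2/3})$ is bounded below. After rescaling $B_R$ to $B_1$, it converges in measure to $-\mu$. Fatou's lemma gives $\mu\ge0$. So the stable solutions are exactly the pairs $(u_\mu,\phi_\mu)$ with $\mu\ge0$.

It remains to decide which of them have $u\equiv0$. If $(0,\phi)$ is any solution, then $\phi$ is superharmonic and, by Lemma 6, bounded below. The Riesz decomposition gives
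$$\int\frac{dm}{1+|x|}<\infty,\qquad\phi=G*m-\mu \tag{17}$$
for some constant $\mu$. Since $\langle G*m\rangle_R\to0$, this constant is the chemical potential. The solution is stable exactly when $\mu\ge\mu_*$.

Conversely, if $\mu_*\le\mu<\infty$, then $G*m\in L^1_{\rm loc}$, and $(0,G*m-\mu)$ is a stable solution with chemical potential $\mu$. Hence $u_\mu>0$ exactly when $\mu<\mu_*$. ∎

## 7. Proof of Theorem 1

**Suppose $m$ is not thin.** A solution with $u\equiv0$ would satisfy (17). Then $\int V_m/(1+|x|)<\infty$, and Lemma 4(c) with $f=1$ would make $m$ thin. So every solution is positive, and hence stable. By Proposition 10 there is at most one.

Let $m_n\to m$ be as in statement 3; for example, $m_n=m1_{B_n}$ for large $n$. By Lemma 6, the neutral ground states satisfy (5) with $K=3/2$. By Lemma 7, every subsequence has a further subsequence converging to a solution with $K=3/2$. This gives existence, and uniqueness gives convergence of the whole sequence. Thus statements 2 and 3 and the final assertions hold.

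**Suppose $m$ is thin.** Statement 2 fails by Theorem 2. To disprove statement 3, we show that for every sufficiently small $\mu>0$, the function $u_\mu$ is a limit of neutral ground states. We restore neutrality by adding distant atoms.

For a compactly supported measure $\omega\ge0$, let
$$Q_\mu(\omega)=\omega(\mathbb R^3)-\int u^2$$
be the net charge of its $\mu$-state. Because minimizing sequences converge in $H^1$, the quantity $Q_\mu(\omega+t\omega')$ is continuous in $\mu>0$ and $t\ge0$. For the same reason, the concave function $\mu\mapsto\mathcal F_\mu(\omega)$ is differentiable, with derivative $\int u^2$.

We use the existence of negative TFW ions [BBL]: the function
$$\mathcal J(\lambda)=\inf\Big\{J_{\delta_0}(u):\int u^2\le\lambda\Big\}$$
satisfies $\mathcal J(\lambda)<\mathcal J(1)$ for some $\lambda>1$. For small $\mu>0$ this gives $\mathcal F_\mu(\delta_0)<\mathcal J(1)$, so $Q_\mu(\delta_0)<0$. Fix such a $\mu$. By Hardy's inequality there is $t_0\in(0,1)$ for which the $\mu$-state of $t_0\delta_0$ has $u\equiv0$. Thus $Q_\mu(t_0\delta_0)>0$.

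Given $\omega$ and an integer $N$, put
$$\omega_{t,L}=\omega+t\sum_{j=1}^N\delta_{jLe_1}.$$
For every $\mu'>0$ and $t\in[0,1]$,
$$\mathcal F_{\mu'}(\omega_{t,L})\to\mathcal F_{\mu'}(\omega)+N\mathcal F_{\mu'}(t\delta_0)\qquad(L\to\infty). \tag{18}$$

The upper bound in (18) follows by adding translated, compactly supported trial functions. For the lower bound, choose a partition of unity $\sum_{j=0}^{N+1}\zeta_j^2=1$ with $|\nabla\zeta_j|\le C/L$ and $\zeta_j=1$ on $B_{L/4}(jLe_1)$ for $j\le N$. Localizing the gradient and attraction terms costs at most $CL^{-1}\int u^2$. The other two terms of $J$ are superadditive in $u^2$. Hence, for large $L$,
$$\mathcal F_{\mu'}(\omega_{t,L})\ge\mathcal F_{\mu'-C/L}(\omega)+N\mathcal F_{\mu'-C/L}(t\delta_0),$$
which proves (18).

The functions of $\mu'$ in (18) are concave and differentiable, so their derivatives converge too. Therefore
$$Q_\mu(\omega_{t,L})\to Q_\mu(\omega)+NQ_\mu(t\delta_0).$$
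Fix $N$ so large that this limit is positive at $t=t_0$ and negative at $t=1$. For every large $L$ there is then $t(L)\in(t_0,1)$ with $Q_\mu(\omega_{t(L),L})=0$. The corresponding $\mu$-state is the neutral ground state of $\omega_{t(L),L}$.

By (16) and the maximum principle, this state satisfies $P\le G*\omega_{t(L),L}$. Every limit point as $L\to\infty$ is thus a stable solution for $\omega$ with $P\le G*\omega$, so it has chemical potential $\mu$. By Proposition 9 it is the $\mu$-state of $\omega$.

Apply this with $\omega=m1_{B_n}$, choosing $L=L_n>n$ sufficiently large. By Proposition 11 we obtain compactly supported measures $m_n$, equal to $m$ on $B_n$, whose neutral ground states converge locally uniformly to $u_\mu$.

Finally, take two such values of $\mu$ in $(0,\mu_*)$. The two functions $u_\mu$ differ, because a positive $u$ determines $\phi$ through (1). Interlacing the two approximating sequences shows that statement 3 fails. ∎
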